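\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\uz}{\underline{z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pol}{pol}

\title{A short proof of the moving lemma for algebraic cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}
\maketitle

\begin{abstract}
We give a short proof of Kai's moving lemma for the Binda--Saito cycle complex.
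A single homotopy of finite correspondences takes the place of linear projections, of the induction on excess dimension, and of Noether normalization over a Dedekind base.
It works on any affine scheme with a principal modulus whose complement is smooth, so the moving lemma holds already in the Zariski topology.
\end{abstract}

\tableofcontents

\section*{Introduction}

To a scheme $X$ over a field and an effective Cartier divisor $D$ on it, Binda and Saito \cite{BS} attach a complex $z^i(X|D,\bullet)$ of algebraic cycles with modulus.
Its homology generalizes both Bloch's higher Chow groups \cite{Bloch} and the additive higher Chow groups, which go back to Bloch and Esnault \cite{BE}.
To pull these groups back along a morphism which is not flat, one must move cycles into good position without losing control of them near $D$.

Krishna and Park did this for additive cycles on smooth projective schemes \cite{KPadditive}, and for projective schemes with a very ample modulus \cite{KPample}.
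Kai \cite{Kai} did it, locally in the Nisnevich topology, for every pair $(X,D)$ with $X\setminus D$ smooth.
The purpose of this paper is to give a simpler proof of Kai's theorem.

\subsection*{Moving lemma}

Given a family $\cC$ of constructible subsets of $X\setminus D$, write $z^i_{\cC}\subset z^i$ for the subcomplex of cycles in good position with respect to $\cC$ (Definition \ref{Def:complex}).

\begin{Theorem}[{\em see} Theorems \ref{Th:main} and \ref{Th:affine}]\label{Th:intro}
Let $X$ be an equi-dimensional scheme of finite type over a field, and let $D$ be an effective Cartier divisor with $X\setminus D$ smooth.
If $X$ is affine and $D$ is principal, then
\[
z^i_{\cC}(X|D,\bullet)\hookrightarrow z^i(X|D,\bullet)
\]
is a quasi-isomorphism.
For general $X$ and $D$, the corresponding map of complexes of presheaves is a quasi-isomorphism in the Zariski and in the Nisnevich topology.
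\end{Theorem}

The Nisnevich assertion is Kai's theorem.
We prove it in its full form: the field is arbitrary, $X$ may be singular along $D$, and an arbitrary equi-dimensional factor $Y$ is allowed.
The affine assertion also contains his moving lemma for additive higher Chow groups (Remark \ref{Rem:additive}).
For the formal passage from such statements to contravariance, see \cite[\S 1.3]{Kai}.

\subsection*{Moving a multiple of the identity}

The proof in \cite{Kai} follows Chow's method and has three parts.
Cycles on an affine space are moved by translation, and the modulus condition is checked by a computation with their equations.
Generic linear projections and an induction on the excess dimension reduce the problem to that case.
A Noether normalization theorem over a Dedekind base supplies projections compatible with $D$, at the price of Nisnevich localization.
Miyazaki's powered translations \cite{Miyazaki} give a shortcut for the first part, and variants of the third are proved along the original lines in \cite{DHKY}.
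We know of no earlier proof which avoids the last two parts.
Krishna and Park \cite{KPample} have shown that linear projections cannot handle affine pairs in general.

We move cycles on $U=X\setminus D$ itself, by means of the following fact.

\begin{Theorem}[informal; {\em see} Proposition \ref{Prop:family}]\label{Th:intro-family}
Let $U$ be smooth and affine. For every large $m$, the finite correspondence $m\cdot\mathrm{id}_U$ deforms in a family whose total space, away from the initial member, is smooth over $U\times U$.
\end{Theorem}

By smoothness, a general member of the family puts a given cycle in good position in one step.
The divisor $D=\{\pi=0\}$ plays no role in the construction.
But all $m$ branches of the deformation start at the identity, so after we slow the deformation down by a power of $\pi$, they are congruent to the identity modulo $\pi$. This gives the modulus condition.
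Hence the homology of $z^i/z^i_{\cC}$ is killed by both $m$ and $m+1$.

Several ingredients are borrowed.
Slowing down by a power of $\pi$ is the idea of Kai's translation with modulus \cite[\S 2]{Kai}.
The stabilization of $H^1$ in Lemma \ref{Lem:finite} is a classical argument, in the spirit of Zariski's theorem on base points \cite{Zariski}. It occurs as one step in Kai's normalization theorem \cite[\S 4]{Kai}, which is modelled on \cite[\S 10]{Levine}. We apply it to a section of a relative curve, with a twist by the ideal of the boundary, and then no localization is needed.
Translating in an ambient space and retracting through a tubular neighborhood is the usual route to transversality in differential topology \cite[Ch.~2, \S 3]{GP}; for algebraic tubular neighborhoods see \cite{Elkik}.
Functions on relative curves serve as homotopies in \cite{SV}, and coprime multiples of a cycle are moved in \cite{FL}.
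The dimension count is the standard one of \cite[Lem.~1.1]{Bloch}.
None of these results is assumed here. We use only basic algebraic geometry and the first chapter of \cite{Fulton}.

\subsubsection*{Organization of the paper}

Definitions and the precise statement are in \S\ref{Sec:prelim}.
The deformation is constructed in \S\ref{Sec:family}.
We use it to settle the affine case in \S\ref{Sec:affine}, and deduce the general case in \S\ref{Sec:general}.

\section{Preliminaries}\label{Sec:prelim}

We work over an arbitrary field $k$.
Apart from spectra of fields and valuation rings, all schemes are of finite type over $k$.
We put $\dim\emptyset=-\infty$.

\subsection{The cycle complexes}

Let $X$ be of pure dimension $n$, let $D\subset X$ be an effective Cartier divisor, and put $U=X\setminus D$.
Fix an equi-dimensional scheme $Y$ and an integer $i\ge 0$.
A \emph{family} $\cC=\{C_d\}_{d\in\mathbb Z}$ on $U$ is an increasing sequence of constructible subsets such that $\dim C_d\le d$, and $C_d=U$ for $d\ge n$.

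Let $\square^p=\bbA^p$ have coordinates $t_1,\dots,t_p$.
Its \emph{faces}, among them $\square^p$ itself, are obtained by setting some coordinates equal to $0$ or $1$.
For a face $F$, put
\[
\mu(d,F)=d+\dim Y+\dim F-i .
\]
For a closed subset $V\subset U\times Y\times\square^p$, let $\bar V$ be its reduced closure in $X\times Y\times(\bbP^1)^p$, and let $\bar V^N$ be the normalization of $\bar V$.
The \emph{modulus condition} on $V$ asks that
\[
D|_{\bar V^N}\le \sum_{j=1}^p\{t_j=\infty\}|_{\bar V^N}.
\]

\begin{definition}[\cite{BS,Kai}]\label{Def:complex}
The group $\uz^i(X\times Y|D\times Y,p)$ consists of the codimension $i$ cycles $V$ on $U\times Y\times\square^p$ whose support $|V|$ satisfies the modulus condition and the \emph{face condition}
\[
\dim\bigl(|V|\cap(U\times Y\times F)\bigr)\le\mu(n,F)\quad\text{for all faces }F.
\]
The subgroup $\uz^i_{\cC}(X\times Y|D\times Y,p)$ is defined by the stronger inequalities
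\[
\dim\bigl(|V|\cap(C_d\times Y\times F)\bigr)\le\mu(d,F)\quad\text{for all $d$ and all faces }F.
\]
Both are complexes under $\partial V=\sum_{j=1}^p(-1)^j(V|_{t_j=0}-V|_{t_j=1})$.
\end{definition}

The complexes $z^i$ and $z^i_{\cC}$ of the Introduction are the quotients by degenerate cycles.
For any cubical abelian group this quotient is a functorial direct summand, so it is enough to treat the underlined complexes.
Pulling back $D$ and $\cC$ to \'etale $X$-schemes turns them into complexes of presheaves.

\begin{theorem}\label{Th:main}
If $U$ is smooth over $k$, then
\[
\uz^i_{\cC}(-\times Y\mid D_-\times Y,\bullet)\hookrightarrow \uz^i(-\times Y\mid D_-\times Y,\bullet)
\]
is a quasi-isomorphism on $X_{\mathrm{Nis}}$, and also on $X_{\mathrm{Zar}}$.
\end{theorem}

\subsection{Intersection with a principal divisor}\label{Sec:divisor}

Let $h$ be a regular function on a scheme $T$.
For an integral closed subscheme $V\not\subset\{h=0\}$, let $\dv(h)\cdot V$ be the cycle of the scheme $V\cap\{h=0\}$, and extend linearly.
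Restriction to the face $\{t_j=\varepsilon\}$ is the case $h=t_j-\varepsilon$.
This operation turns products of functions into sums and vanishes for units.
Whenever the terms are defined, we have the following equalities of cycles \cite[Prop.~1.4, Lem.~1.7.1, Lem.~1.7.2]{Fulton}.
\begin{enumerate}[(a)]
\item $\dv(h)\cdot[W]=[W\cap\{h=0\}]$, if $W\subset T$ is an equi-dimensional closed subscheme on which $h$ is a non-zero-divisor.
\item $\phi^*(\dv(h)\cdot V)=\dv(\phi^*h)\cdot\phi^*V$, if $\phi\colon T'\to T$ is flat of pure relative dimension.
\item $\dv(h)\cdot\phi_*V'=\phi_*(\dv(\phi^*h)\cdot V')$, if $\phi\colon T'\to T$ is finite.
\end{enumerate}

\subsection{The modulus condition in terms of valuations}

Suppose that $X=\Spec A$ and that $D$ is defined by $\pi\in A$.
Let $R\supset k$ be a valuation ring, with fraction field $K$ and valuation $\nu$.
A \emph{test point} of a closed subset $V\subset U\times Y\times\square^p$ is a triple
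\[
x\in X(R),\qquad y\in Y(R),\qquad \tau\in K^p
\]
which defines a $K$-point of $V$. In particular $\pi(x)\neq 0$.
Put
\[
\pol(\tau)=\sum_{j=1}^p\max\{0,-\nu(\tau_j)\}.
\]
The following is a standard reformulation of the modulus condition.

\begin{lemma}\label{Lem:valuative}
The set $V$ satisfies the modulus condition if and only if $\nu(\pi(x))\le\pol(\tau)$ for every $R$ and every test point $(x,y,\tau)$.
\end{lemma}

\begin{proof}
Since $\bbP^1$ is proper, a test point is the same as a morphism $\Spec R\to\bar V$ sending the generic point into $V$.
Local equations of $D$ and of $\sum_j\{t_j=\infty\}$ pull back to elements of valuation $\nu(\pi(x))$ and $\pol(\tau)$.
As $\bar V^N\to\bar V$ is finite and surjective, the morphism lifts to $\bar V^N$ after an extension of valued fields. This proves necessity.
For sufficiency, take for $R$ the local rings of $\bar V^N$ at its points of codimension one. On a normal scheme, an inequality of Cartier divisors can be checked at these points.
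\end{proof}

\section{Deforming a multiple of the identity}\label{Sec:family}

Neither cycles nor a modulus appear in this section.

\subsection{A finite map to the affine line}

\begin{lemma}\label{Lem:finite}
Let $S$ be an affine scheme and $\Gamma$ a locally closed subscheme of an affine space over $S$.
Let $\lambda\in\cO(\Gamma)$ define an effective Cartier divisor $\Delta$ which maps isomorphically onto $S$.
Then for every sufficiently large $m$ there are an open neighborhood $Z\subset\Gamma$ of $\Delta$ and a function $f\in\lambda^m\cO(Z)^*$ such that the $S$-morphism $f\colon Z\to\bbA^1_S$ is finite.
\end{lemma}

\begin{proof}
Embed $\Gamma$ as an open subscheme of a projective $S$-scheme $\bar\Gamma$, and let $\cI$ be the ideal sheaf of the closed set $\bar\Gamma\setminus\Gamma$.
Being proper over $S$, the scheme $\Delta$ is closed in $\bar\Gamma$. So it is an effective Cartier divisor on $\bar\Gamma$, disjoint from $\bar\Gamma\setminus\Gamma$.
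We get exact sequences
\[
0\to\cI((m-1)\Delta)\to\cI(m\Delta)\to\cO_\Delta\cdot\lambda^{-m}\to0 .
\]
Put $M_m=H^1(\bar\Gamma,\cI(m\Delta))$.
Since $\Delta$ is affine, the maps $M_0\to M_1\to M_2\to\cdots$ are surjective.
Since $\bar\Gamma$ is projective over $S$, the $\cO(S)$-module $M_0$ is noetherian, so the kernels of $M_0\to M_m$ stabilize.
Thus $M_{m-1}\to M_m$ is bijective for all large $m$.
For such $m$, the generator $\lambda^{-m}$ lifts to a section $\sigma\in H^0(\bar\Gamma,\cI(m\Delta))$.

The sections $1$ and $\sigma$ of $\cO(m\Delta)$ have no common zero, so they define a proper morphism $\bar\Gamma\to\bbP^1_S$.
Let $Z$ be the open set on which $\sigma$ generates $\cO(m\Delta)$, and put $f=1/\sigma\in\cO(Z)$.
Then $\Delta\subset Z\subset\Gamma$, the second inclusion because $\sigma$ is a section of $\cI(m\Delta)$.
Both $\sigma$ and $\lambda^{-m}$ generate $\cO(m\Delta)$ on $Z$, so $f\in\lambda^m\cO(Z)^*$.

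The map $f\colon Z\to\bbA^1_S$ is the base change of $\bar\Gamma\to\bbP^1_S$ to $\bbA^1_S$, hence proper.
Its fibers are proper subschemes of affine spaces, hence finite.
Therefore $f$ is finite.
\end{proof}

Note that nothing is required of the fibers of $\bar\Gamma\to S$. This is why any compactification will do.

\subsection{The deformation}

\begin{proposition}\label{Prop:family}
Let $U\subset\bbA^N$ be a smooth closed subscheme of pure dimension $n$.
For every sufficiently large $m$ there are a scheme $Z$, morphisms
\[
r,q\colon Z\to U,\qquad v\colon Z\to\bbA^N,
\]
and functions $\lambda\in\cO(Z)$ and $f\in\lambda^m\cO(Z)^*$ with the following properties, where $\Delta$ denotes the zero scheme of $\lambda$.
\begin{enumerate}[\upshape(i)]
\item $(r,v,f)\colon Z\to U\times\bbA^N\times\bbA^1$ is finite.
\item $(r,v)$ maps $\Delta$ isomorphically onto $U\times\bbA^N$, and $q|_\Delta=r|_\Delta$.
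\item $(q,v)\colon Z\to U\times\bbA^N$ is smooth of relative dimension $1$.
\item $(r,q)\colon Z\setminus\Delta\to U\times U$ is smooth of relative dimension $N+1-n$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $U$ is affine, its tangent bundle has a complementary subbundle $E\subset U\times\bbA^N$, of rank $N-n$.
The map $E\to\bbA^N$, $(u,w)\mapsto u+w$, has bijective differential along the zero section, so it is \'etale there.
Put $S=U\times\bbA^N$ and
\[
\Gamma=\bigl\{(x,v,\lambda,(u,w))\in U\times\bbA^N\times\bbA^1\times E \bigm| x+\lambda v=u+w\bigr\},
\]
with $r=x$ and $q=u$.
Let $\Delta\subset\Gamma$ be the copy of $S$ given by $\lambda=0$, $u=x$, $w=0$.
We now shrink $\Gamma$ around $\Delta$ three times.

First, $(r,v,\lambda)\colon\Gamma\to S\times\bbA^1$ is a base change of $E\to\bbA^N$, so it is \'etale along $\Delta$, and we may assume it \'etale everywhere.
Then $\Gamma$ is smooth of pure dimension $n+N+1$, and $\{\lambda=0\}$ is an effective Cartier divisor, \'etale over $S$.
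Second, the section $\Delta$ is open and closed in this divisor. Removing the rest of the divisor, we get $\Delta=\{\lambda=0\}$ as schemes, and (ii) holds.
Third, $(q,v)\colon\Gamma\to S$ restricts to an isomorphism on $\Delta$, so its differential is surjective along $\Delta$. We may therefore assume it smooth, which is (iii).

Where $\lambda\ne0$, the equation of $\Gamma$ says $v=(u+w-x)/\lambda$.
So $\Gamma\setminus\Delta$ is an open subscheme of $U\times\Gm\times E$, and $(r,q)$ is the projection to $U\times U$. This gives (iv).

Finally, Lemma \ref{Lem:finite} provides $Z$ and $f$ satisfying (i). The other properties pass from $\Gamma$ to the open neighborhood $Z$ of $\Delta$.
\end{proof}

\section{Affine case}\label{Sec:affine}

\begin{theorem}\label{Th:affine}
In the setting of \S\ref{Sec:prelim}, suppose that $X=\Spec A$, that $D$ is defined by $\pi\in A$, and that $U=\Spec A[1/\pi]$ is smooth. Then
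\[
\uz^i_{\cC}(X\times Y|D\times Y,\bullet)\hookrightarrow\uz^i(X\times Y|D\times Y,\bullet)
\]
is a quasi-isomorphism.
\end{theorem}

We abbreviate these complexes to $\uz_{\cC}(\bullet)$ and $\uz(\bullet)$.
Choose a closed immersion $U\subset\bbA^N$, a large integer $m$, and data as in Proposition \ref{Prop:family}.
The labels (i)--(iv) refer to that proposition.

\subsection{The homotopy operator}

We first choose the power of $\pi$ by which to slow down.
Let $P=A[v_1,\dots,v_N,f]$ be the coordinate ring of $X\times\bbA^N\times\bbA^1$.
By (i), $Z$ is affine and $\cO(Z)$ is a finite $P[1/\pi]$-algebra, on which $A$ acts through $r^*$.
Let $h_1,\dots,h_l$ generate the $k$-algebra $A$, and put $\delta_j=q^*h_j-r^*h_j$.
By (ii), $\delta_j$ is divisible by $\lambda$, so $\delta_j^m$ is divisible by $f$.
Every element of $\cO(Z)$ becomes integral over $P$ when multiplied by a high power of $r^*\pi$.
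Hence there is $c\ge0$ such that for all $j$,
\begin{equation}\label{Eq:integral}
(r^*\pi)^c\,\delta_j^m=f\beta_j\qquad\text{with }\beta_j\in\cO(Z)\text{ integral over }P.
\end{equation}
Put $s=c+m+1$.

Let $b$ be a closed point of $\bbA^N\times\Gm$, with residue field $k'$ and coordinates $(v_0,a)\in\bbA^N(k')\times k'^*$.
[If $k$ is infinite, rational points will suffice.]
Let $Z_b$ be the base change of $v\colon Z\to\bbA^N$ along $v_0\colon\Spec k'\to\bbA^N$, and consider
\[
U\times\bbA^1\xleftarrow{\ \rho\ }Z_b\xrightarrow{\ q\ }U,
\qquad
\rho=\Bigl(r,\ \frac{f}{a\,(r^*\pi)^s}\Bigr).
\]
Here $\rho$ is finite by (i), since $a\pi^s$ is a unit on $U_{k'}$, and $q$ is flat of relative dimension $1$ by (iii).
We keep the letters $\rho$ and $q$ for the products of these maps with $Y\times\square^p$, and regard the coordinate $t$ of $\bbA^1$ as the last coordinate of $\square^{p+1}$.
For $V\in\uz(p)$, put
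\[
H_b(V)=\rho_*q^*V,\qquad V_b=\rho(q^{-1}|V|).
\]
Thus $H_b(V)$ is a codimension $i$ cycle on $U\times Y\times\square^{p+1}$, supported in the closed set $V_b$.

\begin{lemma}\label{Lem:faces}
We have $V_b\cap\{t=0\}=|V|\times\{0\}$ as sets. Moreover,
\[
H_b(V)|_{t=0}=m[k':k]\,V,\qquad H_b(V)|_{t_j=\varepsilon}=H_b(V|_{t_j=\varepsilon})
\]
for $1\le j\le p$ and $\varepsilon=0,1$.
\end{lemma}

\begin{proof}
We may assume that $V$ is an integral subscheme.
By (ii) and (iii), the scheme $q^{-1}V$ is smooth of relative dimension one over $V_{k'}$, and the zero scheme of $\lambda$ on it is a section.
Such a section is an effective Cartier divisor, so $\lambda$ is a non-zero-divisor on $q^{-1}V$.
Since $q=r$ on $\Delta$, the restriction of $\rho$ to the section is the projection $V_{k'}\to V\times\{0\}$.
Now $\rho^*t$ is $\lambda^m$ times a unit. This gives the first claim, and by \S\ref{Sec:divisor}\,(c) and (a),
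\[
\dv(t)\cdot\rho_*q^*V=m\,\rho_*(\dv(\lambda)\cdot q^*V)=m\,\rho_*[V_{k'}]=m[k':k]\,V.
\]
The last formula follows from \S\ref{Sec:divisor}\,(b) and (c), applied to $h=t_j-\varepsilon$.
\end{proof}

\subsection{The modulus condition}

\begin{proposition}\label{Prop:modulus}
For every $V\in\uz(p)$ and every $b$, the set $V_b$ and all its closed subsets satisfy the modulus condition.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:valuative}, it is enough to show that $\nu(\pi(x))\le\pol(\tau,t)$ for each test point $(x,y,(\tau,t))$ of $V_b$.
If $\pi(x)t\notin R$, then $\nu(\pi(x))<-\nu(t)$ and we are done.
So assume $\pi(x)t\in R$.

After extending the valued field $K$, we find $z\in Z_b(K)$ such that $\rho(z)=(x,t)$ and such that $(u,y,\tau)$ is a $K$-point of $|V|$, where $u=q(z)$.
The image of $k'$ in $K$ is algebraic over $k$, so it lies in $R$.
Hence $v(z)\in R^N$, and
\[
f(z)=a\,\pi(x)^st\in\pi(x)^{c+m}R .
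\]
Evaluation at $z$ therefore maps $P$ into $R$. Since $R$ is integrally closed, $\beta_j(z)\in R$.
By \eqref{Eq:integral},
\[
\bigl(\delta_j(z)/\pi(x)\bigr)^m=f(z)\beta_j(z)/\pi(x)^{c+m}\in R,
\]
so $h_j(u)-h_j(x)=\delta_j(z)\in\pi(x)R$ for all $j$.
As the $h_j$ generate $A$, it follows that $u\in X(R)$ and that $u\equiv x$ modulo $\pi(x)R$.
In particular $\pi(u)\in\pi(x)R$.
Now $(u,y,\tau)$ is a test point of $|V|$, and the modulus condition for $|V|$ gives
\[
\nu(\pi(x))\le\nu(\pi(u))\le\pol(\tau)\le\pol(\tau,t).\qedhere
\]
\end{proof}

\subsection{Proper intersection}

\begin{proposition}\label{Prop:proper}
For every $V\in\uz(p)$ there is a dense open subset $\Omega\subset\bbA^N\times\Gm$ such that, for all closed points $b\in\Omega$:
\begin{enumerate}[\upshape(1)]
\item $H_b(V)\in\uz(p+1)$ and $H_b(V)|_{t=1}\in\uz_{\cC}(p)$;
\item if $V\in\uz_{\cC}(p)$, then $H_b(V)\in\uz_{\cC}(p+1)$.
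\end{enumerate}
\end{proposition}

\begin{proof}
Fix a face $F$ of $\square^p$, an integer $d$, and a locally closed subscheme $W\subset U$ with $\dim W\le d$.
Put $V_F=|V|\cap(U\times Y\times F)$ and
\[
\Sigma=\bigl\{(z,y,\tau)\in(Z\setminus\Delta)\times Y\times F\bigm| r(z)\in W,\ (q(z),y,\tau)\in V_F\bigr\}.
\]
This is the base change of $Z\setminus\Delta\to U\times U$ along $W\times V_F\to U\times U$.
By (iv) and the face condition for $V$,
\[
\dim\Sigma\le d+\mu(n,F)+(N+1-n)=\mu(d,F)+N+1.
\]
Consider the morphisms
\[
\bigl(v,\ f/(r^*\pi)^s\bigr)\colon\Sigma\to\bbA^N\times\Gm
\qquad\text{and}\qquad
v\colon\Sigma\to\bbA^N .
\]
Over dense open subsets of the targets, their fibers have dimension at most $\mu(d,F)$ and $\mu(d,F)+1$ respectively.
Their fibers over the $k'$-points $(v_0,a)$ and $v_0$ are mapped by $\rho$ onto the intersections of $V_b$ with $W\times Y\times F\times\{1\}$ and with $W\times Y\times F\times\Gm$ respectively.

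There are finitely many faces, only the indices $0\le d\le n$ matter, and each $C_d$ is a finite union of such $W$.
So there is a dense open $\Omega$ such that for all closed $b\in\Omega$, all $d$ and all $F$,
\begin{align}
\dim\bigl(V_b\cap(C_d\times Y\times F\times\{1\})\bigr)&\le\mu(d,F),\label{Eq:one}\\
\dim\bigl(V_b\cap(C_d\times Y\times F\times\Gm)\bigr)&\le\mu(d,F)+1.\label{Eq:Gm}
\end{align}
By Lemma \ref{Lem:faces}, the inequality
\begin{equation}\label{Eq:zero}
\dim\bigl(V_b\cap(C_d\times Y\times F\times\{0\})\bigr)\le\mu(d,F)
\end{equation}
holds for $d=n$, and it holds for all $d$ if $V\in\uz_{\cC}(p)$.

The faces of $\square^{p+1}$ are the sets $F\times\{0\}$, $F\times\{1\}$ and $F\times\bbA^1$, and $\bbA^1=\{0\}\cup\Gm$.
Thus \eqref{Eq:one}--\eqref{Eq:zero} for $d=n$ give the face condition for $H_b(V)$. Together with Proposition \ref{Prop:modulus}, this shows $H_b(V)\in\uz(p+1)$.
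The rest of the first assertion follows from \eqref{Eq:one}, and the second assertion follows from \eqref{Eq:one}--\eqref{Eq:zero} for all $d$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:affine}}

We show that $\uz(\bullet)/\uz_{\cC}(\bullet)$ is acyclic.
A homology class $\xi$ of this complex is represented by some $V\in\uz(p)$ with $\partial V\in\uz_{\cC}(p-1)$.
Let $\Omega$ be the intersection of the open sets which Proposition \ref{Prop:proper} provides for $V$ and for $\partial V$.
For a closed point $b\in\Omega$, we have $H_b(V)\in\uz(p+1)$, and Lemma \ref{Lem:faces} gives
\[
\partial H_b(V)=H_b(\partial V)+(-1)^{p+1}\bigl(m[k(b):k]\,V-H_b(V)|_{t=1}\bigr).
\]
Both $H_b(\partial V)$ and $H_b(V)|_{t=1}$ lie in $\uz_{\cC}(p)$. Hence $m[k(b):k]\,\xi=0$.

Being a non-empty open subset of $\bbA^{N+1}$, the set $\Omega$ has a point over every infinite field containing $k$.
If $k$ is infinite, we can therefore take $k(b)=k$.
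If $k$ is finite and $\ell$ is a prime, the union of the extensions of $k$ of $\ell$-power degree is an infinite field, so we can take $[k(b):k]$ to be a power of $\ell$; we use $\ell=2$ and $\ell=3$.
In either case $m\xi=0$.

This holds for every sufficiently large $m$. Therefore $\xi=(m+1)\xi-m\xi=0$.
\qed

\section{General case}\label{Sec:general}

\begin{proof}[Proof of Theorem \ref{Th:main}]
Every \'etale $X$-scheme has a Zariski cover by affine schemes $X'$ on which the pull-back $D'$ of $D$ is principal.
Each non-empty such $X'$ has pure dimension $n$, and $X'\setminus D'$ is smooth because it is \'etale over $U$.
By Theorem \ref{Th:affine}, applied to $(X',D')$ and the pull-back of $\cC$, the inclusion is a quasi-isomorphism on sections over $X'$.
So it induces isomorphisms on homology sheaves in either topology.
\end{proof}

\begin{remark}\label{Rem:additive}
Let $T$ be a smooth equi-dimensional affine scheme with a family $\{C_d\}$, and let $D_0\subset\bbA^e$ be an effective Cartier divisor.
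Then $T\times D_0$ is a principal divisor on the affine scheme $T\times\bbA^e$.
Theorem \ref{Th:affine}, for this pair and the family $\{C_{d-e}\times(\bbA^e\setminus D_0)\}_d$, is the moving lemma of \cite[\S 1.3]{Kai} for additive higher Chow groups of smooth affine schemes.
\end{remark}

\begin{thebibliography}{DHKY}

\bibitem[BS]{BS}
F.~Binda and S.~Saito,
\emph{Relative cycles with moduli and regulator maps},
J. Inst. Math. Jussieu \textbf{18} (2019), 1233--1293.

\bibitem[Blo]{Bloch}
S.~Bloch,
\emph{Algebraic cycles and higher $K$-theory},
Adv. Math. \textbf{61} (1986), 267--304.

\bibitem[BE]{BE}
S.~Bloch and H.~Esnault,
\emph{The additive dilogarithm},
Doc. Math., Extra Vol. (2003), 131--155.

\bibitem[DHKY]{DHKY}
N.~Deshmukh, A.~Hogadi, G.~Kulkarni and S.~Yadav,
\emph{Nisnevich local good compactifications},
arXiv:2105.05928.

\bibitem[Elk]{Elkik}
R.~Elkik,
\emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien},
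Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[FL]{FL}
E.~M.~Friedlander and H.~B.~Lawson,
\emph{Moving algebraic cycles of bounded degree},
Invent. Math. \textbf{132} (1998), 91--119.

\bibitem[Ful]{Fulton}
W.~Fulton,
\emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GP]{GP}
V.~Guillemin and A.~Pollack,
\emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem[Kai]{Kai}
W.~Kai,
\emph{A moving lemma for algebraic cycles with modulus and contravariance},
Int. Math. Res. Not., doi:10.1093/imrn/rnz018; arXiv:1507.07619.
Section numbers refer to the arXiv version.

\bibitem[KP1]{KPadditive}
A.~Krishna and J.~Park,
\emph{Moving lemma for additive higher Chow groups},
Algebra Number Theory \textbf{6} (2012), 293--326.

\bibitem[KP2]{KPample}
A.~Krishna and J.~Park,
\emph{A moving lemma for cycles with very ample modulus},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 1521--1549.

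\bibitem[Lev]{Levine}
M.~Levine,
\emph{Chow's moving lemma and the homotopy coniveau tower},
$K$-Theory \textbf{37} (2006), 129--209.

\bibitem[Miy]{Miyazaki}
H.~Miyazaki,
\emph{Cube invariance of higher Chow groups with modulus},
J. Algebraic Geom. \textbf{28} (2019), 339--390; arXiv:1604.06155.

\bibitem[SV]{SV}
A.~Suslin and V.~Voevodsky,
\emph{Singular homology of abstract algebraic varieties},
Invent. Math. \textbf{123} (1996), 61--94.

\bibitem[Zar]{Zariski}
O.~Zariski,
\emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface},
Ann. of Math. (2) \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
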